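\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of global gradient estimates]{A short proof of global gradient estimates for parabolic equations with nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Evolution $p(x,t)$-Laplacian, global gradient estimates, second-order regularity}
\subjclass[2020]{35K65, 35K67, 35B65, 35K55}

\begin{abstract}
Arora and Shmarev proved that the Dirichlet problem for
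\[
u_t-\div\left(|\nabla u|^{p(z)-2}\nabla u\right)=f(z)+F(z,u,\nabla u),\qquad z=(x,t),
\]
has a solution whose gradient keeps the $L^r$-integrability of the initial gradient, is integrable in the cylinder to a higher power, and satisfies $|\nabla u|^{\frac{p+r}{2}-2}\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N$. We give a short self-contained proof. It uses no classical solutions, no smoothing of the data and no special interpolation inequality, and it covers $f\in L^\sigma$ for all $2<\sigma\leq N+2$ in one argument. The proof also weakens the conditions on the exponents and yields a larger gain of integrability.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the problem
\begin{equation}\label{eq:main}
\begin{split}
& u_t-\div\left(|\nabla u|^{p(z)-2}\nabla u\right)=f(z)+F(z,u,\nabla u)\quad\text{in $Q_T=\Omega\times(0,T)$},\\
& u=0\ \text{ on $\partial\Omega\times(0,T)$},\qquad u(\cdot,0)=u_0\ \text{ in $\Omega$},
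\end{split}
\end{equation}
where $\Omega\subset\mathbb R^N$ is a bounded domain, $N\geq2$, $z=(x,t)$, and
\[
F(z,u,\nabla u)=a(z)|u|^{q(z)-2}u+|\nabla u|^{s(z)-2}\,\vec c(z)\cdot\nabla u .
\]
The exponent $p$ is Lipschitz continuous and is allowed to cross the value $2$.

For constant $p$, $F=0$ and $f\in L^2(Q_T)$, Cianchi and Maz'ya \cite{CM20} showed that the flux belongs to $L^2(0,T;W^{1,2}(\Omega))^N$. Global second-order estimates with variable $p$ are due to Arora and Shmarev \cite{AS21,AS24}. Goffi and Leonori \cite{GL} obtained gradient and second-order estimates for $f\in L^\sigma(Q_T)$, $\sigma>2$, in the case of constant $p$, convex $\Omega$ and the Neumann condition. They used the integral Bernstein method, which goes back to \cite{DF,Lions}.

For problem \eqref{eq:main}, Arora and Shmarev \cite{AS25} proved the following. Let $f\in L^\sigma(Q_T)$, $2<\sigma\leq N+2$, and $u_0\in W^{1,r}_0(\Omega)$, where $r\geq\max\{2,\max p\}$ and $r$ is subject to an explicit upper bound if $\sigma<N+2$. Then there is a solution with
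\begin{equation}\label{eq:intro}
\begin{split}
&|\nabla u|\in L^\infty(0,T;L^r(\Omega)),\qquad |\nabla u|^{p+r+\rho-2}\in L^1(Q_T)\quad\text{for $0<\rho<\tfrac4{N+2}$},\\
&|\nabla u|^{\frac{p+r}2-2}\nabla u\in L^2(0,T;W^{1,2}(\Omega))^N.
\end{split}
\end{equation}
Their proof smooths the data and takes from \cite{AS24} the classical solvability of the regularized problems, their basic estimates, and the convergence of the gradients. It controls the error terms by an interpolation inequality from \cite{AS23}, and it treats $\sigma=N+2$ and $\sigma<N+2$ separately. The later extensions to double-phase equations \cite{AS26a,AS26b} also proceed through classical solutions and interpolation inequalities of this kind.

We prove \eqref{eq:intro} without using any result of these papers. Three observations shorten the argument.
\begin{enumerate}
\item We replace $|\nabla u|$, both in the equation and in the multiplier, by a function that lies between two positive constants. All nonlinearities become globally Lipschitz, and a solution with $u_t,D^2u\in L^2(Q_T)$ is regular enough for every computation. Galerkin's method gives such a solution for the original data.
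\item The errors caused by $\nabla p$, by the curvature of $\partial\Omega$ and by $F$ are all controlled by the integral of $|\nabla u|^{p+r-2+\delta}$ with a small $\delta$. By H\"older's inequality and the energy estimate, this integral is absorbed by the same Sobolev inequality that absorbs the term with $f$. No further interpolation inequality is needed.
\item We use the Sobolev exponent of a dimension $d$ slightly larger than $N$. The cases $\sigma=N+2$ and $N=2$ then need no separate treatment.
\end{enumerate}

Several ingredients are borrowed. The multiplier, a regularized $r$-Laplacian, and the treatment of $f$ are those of \cite{AS25}; see also \cite{GL}. Approximation by coefficients that are bounded above and below and retain the ellipticity ratio is used by Cianchi and Maz'ya \cite{CM14}. The Green formula \eqref{eq:Green} is classical \cite[Sec.~3.1.1]{Gr}, and Lemma \ref{le:angle} is a version of the main inequality of \cite[Sec.~3]{AS25}. Galerkin's method with the eigenfunctions of the Laplacian is applied to equations of this type in \cite{CrM,AS21}. Deducing pointwise convergence of gradients from strict monotonicity goes back to Leray and Lions \cite{LL}.

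The results are stated in Section \ref{sec:prelim}. Section \ref{sec:ineq} contains inequalities for an arbitrary function. In Section \ref{sec:est} we solve the regularized problem and estimate its solution, and in Section \ref{sec:proofs} we pass to the limit.

\section{Preliminaries, assumptions and results}\label{sec:prelim}

\subsection{Function spaces}
Let $\mathbf W_{p(\cdot)}(Q_T)$ be the set of $u\in L^2(Q_T)$ such that $u(\cdot,t)\in W^{1,1}_0(\Omega)$ for a.e.\ $t$ and $|\nabla u|^{p(z)}\in L^1(Q_T)$. Put
\[
Y=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega),\qquad X=L^2(0,T;Y)\cap W^{1,2}(0,T;L^2(\Omega)).
\]
Besides the Sobolev, Poincar\'e, Rellich and trace theorems, we use three standard facts. They hold for $\partial\Omega\in C^{2+\alpha}$.
\begin{itemize}
\item[(a)] The Dirichlet eigenfunctions $\psi_1,\psi_2,\dots$ of the Laplacian belong to $C^2(\overline\Omega)$, and $\|\Delta v\|_{2,\Omega}$ is an equivalent norm on $Y$ \cite[Ch.~6, 8]{GT}. Hence the $L^2$-orthogonal projections $\Pi_n$ onto $\operatorname{span}\{\psi_1,\dots,\psi_n\}$ converge strongly to the identity in $W^{1,2}_0(\Omega)$, $Y$ and $X$.
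\item[(b)] The space $X$ is embedded continuously in $C([0,T];W^{1,2}_0(\Omega))$ and, by the Aubin--Lions lemma \cite{Simon}, compactly in $L^2(0,T;W^{1,2}_0(\Omega))$.
\item[(c)] If $p>1$ is Lipschitz on $\overline\Omega$, then $C_0^\infty(\Omega)$ is dense in $W^{1,1}_0(\Omega)\cap W^{1,p(\cdot)}(\Omega)$ for the norm of $W^{1,p(\cdot)}(\Omega)$ \cite[Ch.~11, 12]{DHHR}.
\end{itemize}

\subsection{Assumptions and notation}
We use the notion of solution from \cite{AS25}.

\begin{definition}\label{def:sol}
A strong solution of \eqref{eq:main} is a function $u\in C([0,T];L^2(\Omega))\cap\mathbf W_{p(\cdot)}(Q_T)$ such that $u_t\in L^2(Q_T)$, $u(\cdot,0)=u_0$, and
\[
\int_{Q_T}\left(u_t\phi+|\nabla u|^{p-2}\nabla u\cdot\nabla\phi-(f+F(z,u,\nabla u))\phi\right)dz=0\qquad\text{for all $\phi\in\mathbf W_{p(\cdot)}(Q_T)$}.
\]
\end{definition}

We assume that there are constants $p^\pm$ and $\gamma$ for which
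\begin{equation}\label{eq:A1}
\begin{split}
&\partial\Omega\in C^{2+\alpha},\ \alpha\in(0,1),\qquad p\in C^{0,1}(\overline Q_T),\qquad a,\ \vec c,\ q,\ s\ \text{are bounded and measurable},\\
&1<q(z),\,s(z)\leq\gamma<p^-\leq p(z)\leq p^+,
\end{split}
\end{equation}
and that
\begin{equation}\label{eq:A2}
\begin{split}
&f\in L^\sigma(Q_T),\quad 2<\sigma\leq N+2,\qquad u_0\in W^{1,r}_0(\Omega),\quad r\geq\max\{2,p^+\},\\
&r(N+2-\sigma)<N\left(p^-(\sigma-1)-\sigma+2\right).
\end{split}
\end{equation}
The right-hand side of the last inequality is positive, so for $\sigma=N+2$ there is no upper bound on $r$.

Positive constants $C$, $c$ depend only on the \textbf{data}, that is, on $\Omega$, $T$, $p^\pm$, $\gamma$, $\sigma$, $r$, the Lipschitz constant of $p$, and the norms of $a$, $\vec c$, $f$, $u_0$. We write $\|\cdot\|_{k,\Omega}$ for the norm of $L^k(\Omega)$, $Q_t=\Omega\times(0,t)$, and $DA=(\partial A_i/\partial x_j)$ for a vector field $A$.

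\subsection{Regularized problem}
For $\epsilon,\eta\in[0,1]$, $y\geq0$, $\xi\in\mathbb R^N$ and $k>1$ set
\[
\tau(y)=\left(\frac{(1+\eta)(\epsilon^2+y^2)}{1+\eta y^2}\right)^{\frac12},\qquad A_k(\xi)=\tau(|\xi|)^{k-2}\xi,\qquad
F_\tau(z,v,\xi)=a\,\tau(|v|)^{q-2}v+\vec c\cdot A_s(\xi).
\]
If $\epsilon=0$, these expressions are extended by continuity to $\xi=0$ and $v=0$. Consider the problem
\begin{equation}\label{eq:reg}
u_t-\div A_{p}(\nabla u)=f+F_\tau(z,u,\nabla u)\ \text{ in $Q_T$},\qquad u=0\ \text{ on $\partial\Omega\times(0,T)$},\qquad u(\cdot,0)=u_0 .
\end{equation}
For $\epsilon=\eta=0$ this is \eqref{eq:main}. For $\eta=0<\epsilon$ it is the regularized problem of \cite{AS25}, whose strong solutions are defined as in Definition \ref{def:sol}.

\subsection{Main results}

\begin{theorem}[Integrability of the gradient]\label{th:1}
Let \eqref{eq:A1} and \eqref{eq:A2} hold. Then problem \eqref{eq:main} has a strong solution $u$ such that
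\begin{equation}\label{eq:th1}
\esssup_{(0,T)}\|\nabla u\|_{r,\Omega}\leq C,\qquad \int_{Q_T}|\nabla u|^{p(z)+r+\rho-2}\,dz\leq C_\rho\quad\text{for every $\rho\in\left(0,\tfrac{2r}N\right)$}.
\end{equation}
Moreover, there are strong solutions $u_\epsilon$ of \eqref{eq:reg} with $\eta=0$, $\epsilon\in(0,1)$, such that $u_\epsilon\to u$ and $\nabla u_\epsilon\to\nabla u$ a.e.\ in $Q_T$ along a sequence $\epsilon\to0$.
\end{theorem}

\begin{theorem}[Second-order regularity]\label{th:2}
The solution of Theorem \ref{th:1} satisfies
\[
\left\||\nabla u|^{\frac{p(z)+r-2}2}\right\|_{L^2(0,T;W^{1,2}(\Omega))}+\left\||\nabla u|^{\frac{p(z)+r}2-2}\nabla u\right\|_{L^2(0,T;W^{1,2}(\Omega))^N}\leq C .
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 2.1--2.3 of \cite{AS25}. Indeed, the hypotheses made there imply \eqref{eq:A1} with $\gamma=\max\{q^+,s^+\}$, condition \eqref{eq:A2} gives the same range of $r$, and $\frac{2r}N>\frac4{N+2}$. The assumption $p^->\frac{2(N+1)}{N+2}$ and the dimension-dependent bounds on $q^+$ imposed in \cite{AS25} are not needed.
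\end{remark}

\section{Pointwise and integral inequalities}\label{sec:ineq}
In this section and the next one $\epsilon,\eta\in(0,1]$, so that $\epsilon\leq\tau\leq\sqrt{2/\eta}$. The constants $C$, $c$ do not depend on $\epsilon$ and $\eta$.

\subsection{Pointwise inequalities}
We have
\[
\theta(y):=\frac{y\tau'(y)}{\tau(y)}=\frac{y^2}{\epsilon^2+y^2}-\frac{\eta y^2}{1+\eta y^2}\in[0,1],\qquad 1\leq\tau(1)\leq2 .
\]
Thus $\tau$ is nondecreasing and $\tau(y)/y$ is nonincreasing, whence
\begin{equation}\label{eq:tau}
y\leq\tau(y)\leq2\quad\text{for $y\leq1$},\qquad 1\leq\tau(y)\leq2y\quad\text{for $y\geq1$}.
\end{equation}
The roles of $y^k$ and $y^k/k$ are played by
\[
G_k(y)=\tau(y)^{k-2}y^2,\qquad \Phi_k(y)=\int_0^y\tau(\lambda)^{k-2}\lambda\,d\lambda .
\]
All exponents below stay in a bounded set determined by the \textbf{data}. For $k\geq1$ the quotient $yG_k'/G_k=2+(k-2)\theta$ lies in $[1,k+2]$. Therefore
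\begin{equation}\label{eq:G1}
\frac{G_k(y)}y\ \text{is nondecreasing},\qquad G_k(\lambda y)\leq\lambda^{k+2}G_k(y)\ \text{ for $\lambda\geq1$},\qquad \frac{G_k}{k+2}\leq\Phi_k\leq G_k .
\end{equation}
Considering $y\leq1$ and $y\geq1$ in \eqref{eq:tau}, we also get
\begin{align}
&\tau^k+G_k\leq C(1+G_l),\qquad G_k\leq C\left(1+y^{\max\{2,k\}}\right)&&\text{for $0\leq k\leq l$},\label{eq:G2}\\
&G_k(1+\ln^2\tau)+|\partial_k\Phi_k|\leq C_\delta(1+G_{k+\delta})&&\text{for $k\geq p^-$, $\delta>0$}.\label{eq:G3}
\end{align}
For the derivative $\partial_k\Phi_k=\int_0^y\tau^{k-2}\lambda\ln\tau\,d\lambda$, note that the integrand is bounded for $\lambda\leq1$ and does not exceed $C_\delta\Phi_{k+\delta}'(\lambda)$ for $\lambda\geq1$.

When a function $v$ is under consideration and the argument is omitted, $\tau$, $\theta$, $G_k$, $\Phi_k$ are evaluated at $|\nabla v|$, and $A_k$ at $\nabla v$. For $v\in Y$ and a Lipschitz exponent $k>1$,
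\begin{equation}\label{eq:DA}
DA_k=\tau^{k-2}\left(P_k\,D^2v+\ln\tau\;\nabla v\otimes\nabla k\right),\qquad P_k=I+(k-2)\theta\,e\otimes e,\qquad e=\frac{\nabla v}{|\nabla v|},
\end{equation}
with $P_k=I$ where $\nabla v=0$. The factors $\tau^{k-2}P_k$ and $\tau^{k-2}\ln\tau$ are bounded continuous functions of $\nabla v$. Consequently, $A_k(\xi)$ and $F_\tau(z,v,\xi)$ are globally Lipschitz in $(v,\xi)$, uniformly in $z$. By dominated convergence, the map $v\mapsto DA_k$ is continuous from $Y$ to $L^2(\Omega)$ and from $X$ to $L^2(Q_T)$.

\subsection{The nonlinear source}

\begin{lemma}\label{le:source}
For a.e.\ $t$ and every $v\in W^{1,2}_0(\Omega)$, the function $F_\tau=F_\tau(z,v,\nabla v)$ satisfies
\[
\int_\Omega|F_\tau v|\,dx\leq C\int_\Omega(1+G_\gamma)\,dx,\qquad \int_\Omega F_\tau^2\,(1+\tau^{r-p})\,dx\leq C\int_\Omega(1+G_{p+r-2})\,dx .
\]
\end{lemma}

\begin{proof}
Let $M=\max\{1,|v|,|\nabla v|\}$. Since $\tau(M)\geq1$, \eqref{eq:G1} gives $|F_\tau|\leq C\tau(M)^{\gamma-2}M$. As $\gamma<p^-\leq p\leq r$, it follows that
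\[
|F_\tau v|\leq CG_\gamma(M),\qquad F_\tau^2\,(1+\tau^{r-p})\leq CG_{p^-+r-2}(M).
\]
By \eqref{eq:G2}, it remains to prove that $\int_\Omega G_k(|v|)\,dx\leq C\int_\Omega G_k(|\nabla v|)\,dx$ for constant $k\geq1$. The Poincar\'e inequality for $G_k(|v|)\in W^{1,1}_0(\Omega)$ yields
\[
\int_\Omega G_k(|v|)\,dx\leq C_1\int_\Omega\frac{G_k(|v|)}{|v|}\,|\nabla v|\,dx .
\]
Take $\lambda=2C_1+1$. Where $|v|\geq\lambda|\nabla v|$, the last integrand is at most $G_k(|v|)/\lambda$, and this part is absorbed on the left. Elsewhere it is at most $\lambda^{k+1}G_k(|\nabla v|)$ by \eqref{eq:G1}.
\end{proof}

\subsection{Integration by parts}

\begin{lemma}\label{le:angle}
Fix $t\in[0,T]$, a constant $k\in[2,r]$ and $v\in Y$. Put $V=A_{(p+k)/2}$, so that $|V|^2=G_{p+k-2}$. Then
\begin{equation}\label{eq:angle}
c\int_\Omega\left(\tau^{p+k-4}|D^2v|^2+|DV|^2\right)dx\leq\int_\Omega\div A_p\,\div A_k\,dx+C\int_\Omega|V|^2(1+\ln^2\tau)\,dx .
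\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous on $Y$. By (a) we may assume that $v\in C^2(\overline\Omega)$ and $v=0$ on $\partial\Omega$. Write $S=\tau^{\frac{p+k}2-2}|D^2v|$. By \eqref{eq:DA},
\begin{equation}\label{eq:DV}
|DV|\leq C\left(S+|V||\ln\tau|\right).
\end{equation}
Let $\nu$ be the outer normal. For a Lipschitz field $A$ and a field $B\in C^1(\overline\Omega)^N$,
\begin{equation}\label{eq:Green}
\int_\Omega\div A\,\div B\,dx=\int_\Omega\tr(DA\,DB)\,dx+\int_{\partial\Omega}\left(A\div B-(DB)A\right)\cdot\nu\,d\mathcal H^{N-1}.
\end{equation}
For smooth $B$ this is the divergence theorem for the field $A\div B-(DB)A$. The general case follows by approximating $B$ in $C^1(\overline\Omega)$. We take $A=A_p$ and $B=A_k$.

In an orthonormal basis containing $e$, both $P_p$ and $P_k$ are diagonal, with diagonal entries at least $\min\{1,p^--1\}$ and $1$, respectively. In this basis $\tr(P_pD^2v\,P_kD^2v)=\sum_{i,j}(P_p)_{ii}(P_k)_{jj}(D^2_{ij}v)^2$. Hence, by \eqref{eq:DA},
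\[
\tr(DA\,DB)\geq\min\{1,p^--1\}\,S^2-CS\,|V||\ln\tau| .
\]

Since $A$ and $B$ are multiples of $\nabla v$, the derivatives of $\tau^{k-2}$ cancel in the boundary term:
\[
A\div B-(DB)A=\tau^{p+k-4}\left(\Delta v\,\nabla v-D^2v\,\nabla v\right).
\]
On $\partial\Omega$ we have $\nabla v=v_\nu\nu$. Taking the tangential divergence gives $\Delta v-v_{\nu\nu}=Hv_\nu$, where $H=\div_{\partial\Omega}\nu$ is bounded. So the boundary integrand in \eqref{eq:Green} equals $H|V|^2$. By the trace theorem in $W^{1,1}(\Omega)$, its integral is at most $C\int_\Omega(|V|^2+|V||DV|)\,dx$ in absolute value. Now \eqref{eq:angle} follows from \eqref{eq:DV} and Young's inequality.
\end{proof}

We also need integration by parts in time. If $v\in X$ and $k=p$ or $k=r$, then for every $t\in[0,T]$
\begin{equation}\label{eq:time}
-\int_{Q_t}v_t\,\div A_k\,dz=\int_\Omega\Phi_k\,dx\,\Big|_0^t-\int_{Q_t}k_t\,\partial_k\Phi_k\,dz .
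\end{equation}
For $\Pi_nv$ in place of $v$ this is the chain rule. Every term is continuous on $X$, so we may let $n\to\infty$.

\section{Uniform estimates for the regularized problem}\label{sec:est}

\subsection{Existence}

\begin{proposition}\label{pro:exist}
For $\epsilon,\eta\in(0,1]$, problem \eqref{eq:reg} has a solution $u\in X$.
\end{proposition}

\begin{proof}
We look for $u_n(t)\in\operatorname{span}\{\psi_1,\dots,\psi_n\}$ such that
\[
\partial_tu_n=\Pi_n\left(\div A_p(\nabla u_n)+F_\tau(z,u_n,\nabla u_n)+f\right),\qquad u_n(0)=\Pi_nu_0 .
\]
This system of ordinary differential equations is globally Lipschitz in the unknown, so it has an absolutely continuous solution on $[0,T]$. Multiply it by $-\Delta u_n$, which lies in the same span, and apply Lemma \ref{le:angle} with $k=2$. With constants $c',C'>0$ that depend on $\epsilon,\eta$ but not on $n$, we obtain
\[
\frac d{dt}\|\nabla u_n\|_{2,\Omega}^2+c'\|D^2u_n\|_{2,\Omega}^2\leq C'\left(\|\nabla u_n\|^2_{2,\Omega}+\|f\|_{2,\Omega}^2\right).
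\]
By Gronwall's lemma, $u_n$ is bounded in $L^2(0,T;Y)$. The system and \eqref{eq:DA} then bound $\partial_tu_n$ in $L^2(Q_T)$. By (b), a subsequence converges weakly in $X$ and strongly in $L^2(0,T;W_0^{1,2}(\Omega))$. Since $A_p$ and $F_\tau$ are Lipschitz, the limit solves \eqref{eq:reg}.
\end{proof}

\subsection{The main estimate}
From now on $V=A_{(p+r)/2}(\nabla u)$. For the passage to the limit we also keep track of the bounded field
\[
g(\xi)=\frac{|\xi|^r\xi}{(1+|\xi|)^{r+1}},
\]
which does not depend on $\epsilon$ and $\eta$.

\begin{proposition}\label{pro:est}
There is $\eta_0=\eta_0(\mathbf{data})>0$ such that, for $\epsilon\in(0,1]$ and $\eta\in(0,\eta_0]$, every solution $u\in X$ of \eqref{eq:reg} satisfies
\begin{equation}\label{eq:bound}
\begin{split}
\esssup_{(0,T)}\int_\Omega G_r\,dx&+\|V\|_{L^2(0,T;W^{1,2}(\Omega))}+\|g(\nabla u)\|_{L^2(0,T;W^{1,2}(\Omega))}\\
&+\|u\|_{W^{1,2}(Q_T)}+\|A_p\|_{2,Q_T}+\|F_\tau\|_{2,Q_T}\leq C .
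\end{split}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the energy.} Multiplying \eqref{eq:reg} by $u$ and using Lemma \ref{le:source}, we get
\[
\frac12\frac d{dt}\|u\|_{2,\Omega}^2+\int_\Omega G_p\,dx\leq\|f\|_{2,\Omega}\|u\|_{2,\Omega}+C_0\int_\Omega(1+G_\gamma)\,dx .
\]
Choose $y_0\geq2$ with $C_0(y_0/2)^{\gamma-p^-}\leq\frac12$, and put $\eta_0=y_0^{-2}$. If $\eta\leq\eta_0$, then $\tau(y)\geq y_0/2$ for $y\geq y_0$. Hence $C_0G_\gamma\leq\frac12G_p+C$, and Gronwall's lemma gives
\begin{equation}\label{eq:energy}
\int_{Q_T}G_p\,dz\leq C .
\end{equation}

\emph{Step 2: the gradient.} Fix $d>N$ so close to $N$ that the last inequality in \eqref{eq:A2} remains true with $d$ in place of $N$. Set
\[
\kappa=1+\frac2d,\qquad m=r-2+\frac{2r}d,\qquad \delta=\frac2{d+2},\qquad \mu=\frac{r-2+\delta}m .
\]
Then
\begin{equation}\label{eq:exponents}
0\leq\frac{(r-p)\sigma}{\sigma-2}\leq p+m,\qquad \kappa\left(1-\frac2\sigma\right)<1,\qquad \kappa\mu=1-\frac2{dm}<1 .
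\end{equation}
In the first relation it suffices to check the upper bound at $p=p^-$, where it is equivalent to $r(d+2-\sigma)\leq d(p^-(\sigma-1)-\sigma+2)$. The second relation is equivalent to $\sigma<d+2$.

Consider the quantities
\begin{gather*}
E=\sup_{(0,T)}\int_\Omega(1+G_r)\,dx+\int_{Q_T}\left(\tau^{p+r-4}|D^2u|^2+|DV|^2+|V|^2\right)dz,\\
L=\int_{Q_T}\left(1+G_{p+r-2+\delta}+f^2\tau^{r-p}\right)dz,\qquad J=\int_{Q_T}(1+G_{p+m})\,dz .
\end{gather*}
They are finite, because $u\in X$ and $\tau$ lies between positive constants. Each of them is at least $\min\{|\Omega|,|Q_T|\}$. We claim that
\begin{equation}\label{eq:cycle}
E\leq CL,\qquad L\leq CJ^\beta,\qquad J\leq CE^\kappa,\qquad\text{where }\beta=\max\left\{\mu,1-\frac2\sigma\right\}.
\end{equation}
Since $\kappa\beta<1$ by \eqref{eq:exponents}, this implies $E+L+J\leq C$.

To prove the first inequality, multiply \eqref{eq:reg} by $-\div A_r$ and use \eqref{eq:time}:
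\[
\int_\Omega\Phi_r\,dx\,\Big|_0^t+\int_{Q_t}\div A_p\,\div A_r\,dz=-\int_{Q_t}(f+F_\tau)\div A_r\,dz .
\]
By \eqref{eq:G1} and \eqref{eq:G2}, $\Phi_r\geq cG_r$ and $\Phi_r(|\nabla u_0|)\leq C(1+|\nabla u_0|^r)$. We bound the second term from below by Lemma \ref{le:angle} with $k=r$. On the right we use
\[
|\div A_r|\leq C\tau^{\frac{r-p}2}\cdot\tau^{\frac{p+r}2-2}|D^2u|
\]
and Young's inequality. This gives
\[
E\leq C\int_{Q_T}\left(1+G_{p+r-2}(1+\ln^2\tau)+(f^2+F_\tau^2)\,\tau^{r-p}\right)dz\leq CL,
\]
where the last step follows from \eqref{eq:G3} and Lemma \ref{le:source}.

The second inequality is H\"older's inequality, applied twice. By \eqref{eq:energy},
\[
\int_{Q_T}G_{p+r-2+\delta}\,dz=\int_{Q_T}G_p^{1-\mu}\,G_{p+m}^\mu\,dz\leq CJ^\mu .
\]
By \eqref{eq:exponents} and \eqref{eq:G2},
\[
\int_{Q_T}f^2\tau^{r-p}\,dz\leq\|f\|_{\sigma,Q_T}^2\left(\int_{Q_T}\tau^{\frac{(r-p)\sigma}{\sigma-2}}\,dz\right)^{1-\frac2\sigma}\leq CJ^{1-\frac2\sigma}.
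\]

For the third inequality, write $G_{p+m}=|V|^2\tau^{2r/d}$. Since $d>N\geq2$, the space $W^{1,2}(\Omega)$ is embedded in $L^{\frac{2d}{d-2}}(\Omega)$. By H\"older's inequality,
\begin{equation}\label{eq:Sob}
\int_\Omega|V|^2\tau^{\frac{2r}d}\,dx\leq C\|V\|_{W^{1,2}(\Omega)}^2\left(\int_\Omega\tau^r\,dx\right)^{\frac2d}.
\end{equation}
We integrate in $t$ and use $\tau^r\leq C(1+G_r)$. This proves \eqref{eq:cycle}, and so the first two terms of \eqref{eq:bound} are bounded.

\emph{Step 3: the remaining terms.} Since $-1<\frac{p+r}2-2<r$, inequalities \eqref{eq:tau} give
\[
|Dg(\xi)|\leq C\min\left\{|\xi|^r,|\xi|^{-1}\right\}\leq C\tau(|\xi|)^{\frac{p+r}2-2}.
\]
Hence the spatial derivatives of $g(\nabla u)$ are bounded in $L^2(Q_T)$ by $CE^{1/2}$. Next, $|\nabla u|^2=G_2\leq C(1+G_r)$, and $|A_p|^2=G_{2p-2}\leq C(1+G_{p+m})$ because $p\leq r$. Lemma \ref{le:source} gives $\|F_\tau\|_{2,Q_T}^2\leq CJ$. Finally, multiply \eqref{eq:reg} by $u_t$ and use \eqref{eq:time} with $k=p$, then \eqref{eq:G2} and \eqref{eq:G3}:
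\[
\|u_t\|_{2,Q_T}^2\leq C\int_\Omega(1+|\nabla u_0|^r)\,dx+CJ+\|f+F_\tau\|_{2,Q_T}\|u_t\|_{2,Q_T}.
\]
Thus $\|u_t\|_{2,Q_T}\leq C$, and \eqref{eq:bound} follows.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Passage to the limit}
Fix the constant $C$ in \eqref{eq:bound}, and allow $\epsilon$ and $\eta$ to vanish. We call $u$ an \emph{admissible solution} for $(\epsilon,\eta)$ if $u\in L^2(0,T;W^{1,2}_0(\Omega))$, $u$ satisfies \eqref{eq:bound}, $u(\cdot,0)=u_0$, and the equation in \eqref{eq:reg} holds in the sense of distributions.

\begin{lemma}\label{le:limit}
Let $(\epsilon_j,\eta_j)\to(\epsilon,\eta)$ in $[0,1]^2$, and let $u_j$ be admissible solutions for $(\epsilon_j,\eta_j)$. Then, along a subsequence, $u_j\to u$ and $\nabla u_j\to\nabla u$ a.e.\ in $Q_T$, where $u$ is an admissible solution for $(\epsilon,\eta)$.
\end{lemma}

\begin{proof}
Along a subsequence, $u_j\to u$ weakly in $W^{1,2}(Q_T)$, strongly in $L^2(Q_T)$, and a.e. The limit has the same initial and boundary values. Since $\div g(\nabla u_j)$ is bounded in $L^2(Q_T)$,
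\[
\int_{Q_T}\left(g(\nabla u_j)-g(\nabla u)\right)\cdot\nabla(u_j-u)\,dz=-\int_{Q_T}(u_j-u)\div g(\nabla u_j)\,dz-\int_{Q_T}g(\nabla u)\cdot\nabla(u_j-u)\,dz\to0 .
\]
The field $g$ is the gradient of a strictly convex radial function. So, for fixed $\xi$, the function $\zeta\mapsto(g(\xi+\zeta)-g(\xi))\cdot\zeta$ is continuous, positive for $\zeta\neq0$, and increasing along rays from the origin. In particular, it is bounded away from zero outside any neighborhood of the origin. The integrand on the left is therefore nonnegative. Along a further subsequence it tends to zero a.e., and this forces $\nabla u_j\to\nabla u$ a.e.

For $k>1$, $A_k(\xi)$ is jointly continuous in $(\epsilon,\eta,\xi)$, since $|A_k(\xi)|\leq\tau(|\xi|)^{k-1}$ for $|\xi|\leq1$. The same holds for $F_\tau$ and $G_r$. Hence $G_r$, $V$, $g$, $A_p$ and $F_\tau$, computed for $u_j$, converge a.e.\ to their counterparts for $u$. The last four are bounded in $L^2(Q_T)$, so they also converge weakly there. The equation passes to the limit. So does \eqref{eq:bound}, by Fatou's lemma on a.e.\ time slice and by weak lower semicontinuity of norms.
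\end{proof}

\subsection{Proof of Theorems \ref{th:1} and \ref{th:2}}
Propositions \ref{pro:exist} and \ref{pro:est} give admissible solutions for all $\epsilon\in(0,1]$ and $\eta\in(0,\eta_0]$. By Lemma \ref{le:limit} with $\eta\to0$, we obtain an admissible solution $u_\epsilon$ for each $(\epsilon,0)$. A second application, with $\epsilon\to0$, gives an admissible solution $u$ for $(0,0)$ and the stated convergence.

For $u$ we have $\tau=|\nabla u|$, $G_r=|\nabla u|^r$ and $V=|\nabla u|^{\frac{p+r}2-2}\nabla u$. Thus \eqref{eq:bound} contains the first estimate in \eqref{eq:th1}. It also gives Theorem \ref{th:2}, because $|V|=|\nabla u|^{\frac{p+r-2}2}$ and $\big|\nabla|V|\big|\leq|DV|$. Inequality \eqref{eq:Sob} holds for every $d>N$. Taking $d=2r/\rho$ and integrating in $t$, we get the second estimate in \eqref{eq:th1}.

It remains to check that $u$ and $u_\epsilon$ are strong solutions. Let $w$ be one of them. Then $w\in W^{1,2}(Q_T)\subset C([0,T];L^2(\Omega))$. For $\eta=0$ we have $|\nabla w|^r\leq G_r$ and $|A_p|\leq C(1+|\nabla w|^{p-1})$. Since $r\geq p^+$, it follows that $w\in\mathbf W_{p(\cdot)}(Q_T)$ and $|A_p|^{\frac p{p-1}}\in L^1(Q_T)$. For a.e.\ $t$,
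\[
\int_\Omega\left(A_p\cdot\nabla\phi+(w_t-f-F_\tau)\phi\right)dx=0\qquad\text{for all $\phi\in C_0^\infty(\Omega)$},
\]
and $w_t-f-F_\tau\in L^2(\Omega)$. By (c), this identity extends to bounded $\phi\in W^{1,1}_0(\Omega)$ with $|\nabla\phi|^{p(\cdot,t)}\in L^1(\Omega)$. Indeed, after a smooth truncation above the level $\|\phi\|_{\infty,\Omega}$, the approximating functions also converge in $L^2(\Omega)$. Truncating $\phi$ itself, we may replace boundedness by $\phi\in L^2(\Omega)$. Integration in $t$ now gives the identity of Definition \ref{def:sol} for all $\phi\in\mathbf W_{p(\cdot)}(Q_T)$. \qed

\end{document}
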